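# Annihilating particles on the line with convex interaction: general continuum limits and convergence rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study signed particles on the line that repel or attract according to their signs and annihilate on collision. We prove global existence and a general continuum limit for potentials that are convex and $C^1$ away from the origin. The limit theorem covers all Riesz exponents $s>-1$, including the critical and hypersingular cases $s\ge1$. We also prove convergence rates in the uniform norm. These hold through all collisions and require only a Lipschitz initial profile. For $0\le s<1$ the rate is $n^{-(1-s)/2}$, which is optimal within the class of forces considered.

## 1. Introduction

### 1.1 Setting

A *force* is a continuous nonincreasing function $f:(0,\infty)\to[0,\infty)$ with $f(\infty)=0$, extended as an odd function. Thus $f=-V'$ for an even potential $V$ that is convex on $(0,\infty)$. To forces $f,f_n$ we associate the measures $\nu=-df$ and $\nu_n=-df_n$ on $(0,\infty)$.

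Let $g:\mathbb R\to\mathbb R$ be Lipschitz with constant $G$, and put $\varepsilon=1/n$. Finitely many particles $x_1<\dots<x_N$ with signs $b_i=\pm1$ move by
$$\dot x_i=b_i\Big(\varepsilon\sum_{j\ne i}b_jf_n(x_i-x_j)+g(x_i)\Big).\tag{1}$$
A solution is a finite concatenation of classical solutions with distinct positions. At each junction the positions have limits, and pairs of opposite particles at the same point are removed. We describe the state by
$$u_n(t,x)=\varepsilon\sum_i b_i\mathbf 1_{\{x>x_i(t)\}}.$$

Write $\Delta_zu(x)=u(x+z)+u(x-z)-2u(x)$. The limit equations have the form
$$u_t=P(u_x)_x+|u_x|(\mathcal Lu-g),\qquad \mathcal Lu(x)=\int_0^\infty\Delta_zu(x)\,d\nu(z).\tag{2}$$
Throughout, $P\in C^1(\mathbb R)$ is odd and nondecreasing, and $f$ is a force with $\int_0^1zf(z)\,dz<\infty$. The datum $u_0$ is continuous, with finite limits at $\pm\infty$. We let $u$ be the viscosity solution of (2) (see Section 3) and set
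$$E_n(T)=\sup_{0\le t\le T}\|u_n(t)-u(t)\|_\infty .$$

### 1.2 Previous results

**Two signs.** Van Meurs, Peletier and Požár [13] proved well-posedness and convergence for $V=-\log|x|$. They built on the Hamilton–Jacobi formulation of Forcadel, Imbert and Monneau [6].

The most general result I know is that of van Meurs [12, Theorem 5.1]. It gives locally uniform convergence for the potentials $\alpha_nV(\alpha_n\cdot)$ in the three regimes $\alpha_n\to\alpha$, $1\ll\alpha_n\ll n$ and $\alpha_n/n\to\beta$. Besides convexity, its hypotheses include
$$V\in C^5(0,\infty),\quad V'''\le0,\quad xV''(x)\xrightarrow{x\downarrow0}\infty,\quad \int_0^\infty x^5\sup_{y>x}|V^{(5)}(y)|\,dx<\infty .$$
The weakenings indicated in [12, §6] still require three derivatives, $V'''\le0$ near $0$, and an integrable singularity. Riesz potentials $|x|^{-s}$ with $s\ge1$ are therefore excluded, and dislocation dipoles ($s=2$) are named there as the application left out. The regimes $\alpha_n\ll1$ and $\alpha_n\gg n$ are also left out.

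Hölder regularity of the trajectories was later proved in [5]. I know of no convergence rate for (1) with annihilation.

**One sign.** Oelschläger [16] obtained the porous medium limit for $s\ge2$ and special initial data. McSwiggen and Serfaty [11] recently proved it for all $s\ge1$, and treated a class of convex short-range potentials. They assume convergence of the initial energy and give no rate. Quantitative results for a single species include [14, 15] for mean-field limits around regular solutions and [10] for smooth kernels in the moderate regime.

### 1.3 New results

**Theorem 1.** *For every force $f_n$ and all distinct initial positions, (1) has a global solution. Colliding particles have alternating signs. If $f_n$ is locally Lipschitz on $(0,\infty)$, then $u_n$ is unique.*

All the results below hold for every solution of (1).

For $\rho>0$ put $f^\rho=(f-f(\rho))_+$. The pressure of a lattice of density $\kappa>0$, truncated at range $\rho$, is
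$$P_n^\rho(\kappa)=\varepsilon^2\sum_{k\ge1}k\,f_n^\rho(k\varepsilon/\kappa),\qquad P_n^\rho(0)=0 .$$

**Theorem 2.** *Suppose that for all $z,\rho,\kappa>0$,*
$$f_n(z)\to f(z),\qquad P_n^\rho(\kappa)\to P(\kappa)+\kappa^2\int_0^\rho zf^\rho(z)\,dz.\tag{H}$$
*If $E_n(0)\to0$, then $E_n(T)\to0$ for every $T$.*

No condition is placed on the initial energy, moments or gaps. Condition (H) is stable under sums of forces, so the local and nonlocal terms of (2) can occur together.

**Corollary 3.** *Let $\varphi=-V'$ be a force. Then (H) holds in each of the following cases, where $P$ is given for $\kappa>0$.*

| | $f_n(z)$ | hypotheses | $f(z)$ | $P(\kappa)$ |
|---|---|---|---|---|
| 1 | $\alpha_n^2\varphi(\alpha_nz)$ | $\alpha_n\to\alpha>0$; $\int_0^1z\varphi<\infty$ | $\alpha^2\varphi(\alpha z)$ | $0$ |
| 2 | $\alpha_n^2\varphi(\alpha_nz)$ | $1\ll\alpha_n\ll n$; $\int_0^\infty z\varphi<\infty$ | $0$ | $\kappa^2\int_0^\infty z\varphi$ |
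| 3 | $\alpha_n^2\varphi(\alpha_nz)$ | $\alpha_n/n\to\beta>0$; $\int_1^\infty z\varphi<\infty$; $P\in C^1$ | $0$ | $\beta^2\sum_k k\varphi(k\beta/\kappa)$ |
| 4 | $\alpha_n^{1+s}\varphi(\alpha_nz)$ | $\alpha_n\ll1$; $\varphi\sim z^{-1-s}$ at $0$; $-1<s<1$ | $z^{-1-s}$ | $0$ |
| 5 | $n^{1-s}\alpha_n^{1+s}\varphi(\alpha_nz)$ | $\alpha_n\gg n$; $\varphi\sim z^{-1-s}$ at $\infty$; $s>1$ | $0$ | $\zeta(s)\kappa^{1+s}$ |
| 6 | $n^{1-s}z^{-1-s}$ | $s>1$ | $0$ | $\zeta(s)\kappa^{1+s}$ |
| 7 | $z^{-2}/\log n$ | none | $0$ | $\kappa^2$ |

Rows 1–3 contain [12, Theorem 5.1]. Row 3 allows an arbitrary singularity, and its condition $P\in C^1$ says only that the diffusion coefficient of the limit equation is continuous. In rows 6 and 7 with $g=0$, the equation for $\kappa=u_x$ is the signed porous medium equation $\kappa_t=c\,(|\kappa|^s\kappa)_{xx}$ (see Remark 10).

**Theorem 4.** *Let $u_0$ be Lipschitz. In each of the following cases, for large $n$,*
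$$E_n(T)\le E_n(0)+Cr_n,$$
*where $C$ is independent of $n$ and of the particle configuration.*

*(a) Let $f_n=f$ and $P=0$. Suppose that $f\in C^3(0,1]$ and $|f^{(j)}(z)|\le Kz^{-1-s-j}$ for $z\le1$ and $0\le j\le3$, where $|s|<1$. Then*
$$r_n=n^{-(1-s)/2}\quad(s\ge0),\qquad r_n=n^{-1/(2+s)}\quad(s<0).$$
*The constant $C$ depends on $f$ only through $s$ and $K$. With this dependence, the rate is optimal for $0\le s<1$.*

*In (b)–(d), assume that $g$ is bounded.*

*(b) In row 6, $r_n=n^{-\gamma}$ with $\gamma=\min\{\frac{s-1}{5s-3},\frac s{5s+6}\}$.*

*(c) In row 7, $r_n=(\log\log n/\log n)^{1/2}$.*

*(d) Let $\varphi(z)=z/\sinh^2z$, the force between dislocation walls. In row 2, $r_n=(\log\alpha_n/\alpha_n)^{1/5}+(\alpha_n/n)^{1/2}$. In row 3 with $\alpha_n=\beta n$, $r_n=(\log n/n)^{1/5}$.*

The rate is thus $n^{-1/2}$ for the logarithmic system of [13] and $n^{-1/8}$ for dipoles. Optimality in (a) refers to the class of forces, and is not claimed for the pure power law. I do not claim that the rates in (b)–(d) are optimal.

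**Method.** We compare $u_n$ directly with $u$ by doubling variables, in the spirit of Crandall and Lions [4]. Under convexity alone, the particle system need not be pointwise consistent with (2). However, where the profile is monotone, the short-range force is the derivative of a flux, and this flux lies between two values of $P_n^\rho$. We therefore integrate the viscosity inequalities over a short interval before comparing them. Small slopes, where annihilation occurs, are handled by integrating over a shift parameter instead. The use of such a shift at zero gradient goes back to Chen, Giga and Goto [2].

## 2. The particle system

Let $\bar u_i$ be the mean of the two one-sided values of $u_n(t)$ at $x_i$. Since $f_n(z)=\nu_n((z,\infty))$, equation (1) reads
$$\dot x_i=-b_i\big(M_i-g(x_i)\big),\qquad M_i=\int_0^\infty\big(u_n(x_i+z)+u_n(x_i-z)-2\bar u_i\big)\,d\nu_n(z).\tag{3}$$

**Proof of Theorem 1.** Peano's theorem gives a maximal classical solution on some $[0,\tau)$. It is unique if $f_n$ is locally Lipschitz. Suppose $\tau<\infty$.

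Let $d(t)$ be the least gap between two neighbours that are both positive, attained by the pair $i,i+1$. An interval of net charge at least $2$ contains two such neighbours. Applied to $[x,x+d)$, this gives $u_n(x+d)-u_n(x)\le\varepsilon$ for all $x$. Since $\bar u_{i+1}=\bar u_i+\varepsilon$, formula (3) gives $M_{i+1}\le M_i$. Hence $\dot d\ge-Gd$ almost everywhere. The same holds for negative neighbours. So neighbours of equal sign stay at distance at least some $c>0$ on $[0,\tau)$.

Signs therefore alternate on intervals shorter than $c$. For $z<c$ this gives
$$b_i\big(u_n(x_i+z)-u_n(x_i+)\big)\in\{-\varepsilon,0\},\qquad b_i\big(u_n(x_i-z)-u_n(x_i-)\big)\in\{0,\varepsilon\}.$$
Put $d_i=x_{i+1}-x_i$ and $d_0=d_N=\infty$. Then (3) yields
$$-\varepsilon f_n(d_{i-1})-C\le\dot x_i-b_ig(x_i)\le\varepsilon f_n(d_i)+C.$$
Gronwall's lemma, applied to $x_1$ and $x_N$, shows that the positions stay bounded. Hence $\dot d_i\ge-2\varepsilon f_n(d_i)-C$.

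For each $\mu>0$, the bounded function $\max(d_i,\mu)$ therefore has derivative bounded below, and so has a limit at $\tau$. Thus each $d_i$ has a limit. The sum $\sum x_i$ has bounded derivative because $f_n$ is odd. So all positions converge.

By maximality some gap tends to zero. Colliding particles alternate in sign, so at most one survives at each point. We restart with fewer particles, and this can happen only finitely often. ∎

Annihilation creates no new values of $u_n$ and does not change $u_n(t,\pm\infty)$. Let $u_n^*$ be the upper semicontinuous envelope of $u_n$ in $(t,x)$. The next lemma is a form of the subsolution property of [13] that needs no estimate on collision speeds.

**Lemma 5.** *Let $t_0>0$, and suppose that for $(t,z)$ near $(t_0,0)$,*
$$u_n^*(t,x_0+z)\le u_n^*(t_0,x_0)+a(t)+h(z),$$
*where $a\in C^1$ and $a(t_0)=h(0)=0$.*

*(i) If $h\equiv0$, then $a'(t_0)\le0$.*

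*(ii) If $h$ is strictly monotone near $0$ and differentiable at $0$, then*
$$M:=\int_0^\infty\big(\Delta_zu_n^*(t_0,x_0)+\varepsilon\big)\,d\nu_n(z)\in[-\infty,\infty),$$
*and $a'(t_0)\le|h'(0)|\,c$ for every real $c\ge M-g(x_0)$.*

*Proof.* For $t$ slightly less than $t_0$, the function $u_n$ has a constant value $c_j$ inside each interval $I_j(t)=[x_j(t),x_{j+1}(t)]$, the two half-lines included. Extend these intervals to $t_0$ by continuity. Then $u_n^*(t_0,x_0)=\max\{c_j:x_0\in I_j(t_0)\}$. Let $j$ be the smallest maximising index.

(i) The interval $I_j(t)$ contains points near $x_0$. Hence $a(t)\ge0$ for $t$ slightly less than $t_0$.

(ii) By symmetry, let $h$ be increasing. Then $u_n^*(t_0,\cdot)<c_j$ just to the left of $x_0$, so $x_j(t_0)=x_0$. Minimality of $j$ gives $b_j=1$. It also gives a $z_0>0$ such that
$$u_n(t,x_j(t)+z)\le c_j,\qquad u_n(t,x_j(t)-z)\le c_j-\varepsilon$$
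for $0<z<z_0$ and $t$ slightly less than $t_0$. So the integrands of $M_j(t)$ and of $M$ are nonpositive for small $z$. Fatou's lemma gives $\limsup_{t\uparrow t_0}M_j(t)\le M$.

For $c>M-g(x_0)$, formula (3) now gives $x_j(t)-x_0\le c(t_0-t)$ for $t$ slightly less than $t_0$. Since $u_n^*(t,x_j(t))\ge c_j$, we get $0\le a(t)+h(c(t_0-t))$. Divide by $t_0-t$ and let $t\uparrow t_0$. ∎

Following [6, 13], define
$$N_\rho[h](x)=\varepsilon\int_0^\rho\Big(\Big\lfloor\frac{h(x+z)-h(x)}\varepsilon\Big\rfloor+\Big\lfloor\frac{h(x-z)-h(x)}\varepsilon\Big\rfloor+1\Big)d\nu_n(z).$$

**Lemma 6 (flux).** *Let $h$ be Lipschitz and strictly increasing on $[a-\rho,b+\rho]$. There is a Lipschitz function $F$ on $[a,b]$ with*
$$F'=h'\,N_\rho[h]\quad\text{a.e.},\qquad P_n^\rho(\kappa_-(x))\le F(x)\le P_n^\rho(\kappa_+(x)).$$
*Here $\kappa_-(x)$ and $\kappa_+(x)$ are the essential infimum and supremum of $h'$ on $[x-\rho,x+\rho]$.*

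*Proof.* Extend $h$ with slope $1$ to a homeomorphism of $\mathbb R$. For $k\ge1$ put
$$\gamma_k(y)=f_n^\rho\big(h^{-1}(y+k\varepsilon)-h^{-1}(y)\big).$$
These functions are continuous, and only finitely many are nonzero. Counting the levels crossed by $h$ gives
$$N_\rho[h](x)=\varepsilon\sum_{k}\big(\gamma_k(h(x))-\gamma_k(h(x)-k\varepsilon)\big).$$
So $F(x)=\varepsilon\sum_k\int_{h(x)-k\varepsilon}^{h(x)}\gamma_k(y)\,dy$ has the stated derivative.

For $y$ in the range of integration, the interval $[h^{-1}(y),h^{-1}(y+k\varepsilon)]$ contains $x$. If its length is less than $\rho$, that length is at least $k\varepsilon/\kappa_+$. If $k\varepsilon/\kappa_-<\rho$, its length is at most $k\varepsilon/\kappa_-$. Therefore $f_n^\rho(k\varepsilon/\kappa_-)\le\gamma_k(y)\le f_n^\rho(k\varepsilon/\kappa_+)$. ∎

## 3. The limit equation

A bounded lower semicontinuous function $u$ is a *supersolution* of (2) if
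$$\psi_t\ge P'(\psi_x)\psi_{xx}+|\psi_x|(\mathcal Lu-g)$$
at every local minimum of $u-\psi$ with $t>0$ and $\psi\in C^2$. At such a point $\mathcal Lu\in(-\infty,\infty]$, and we set $0\cdot\infty=0$. Subsolutions are defined symmetrically. As usual, it is equivalent to evaluate the part of $\mathcal L$ with small $z$ on $\psi$ [1, 9]. A solution in this sense is also one in the sense of [12], which uses fewer test functions.

**Proposition 7.** *Equation (2) has a unique bounded continuous solution with datum $u_0$. The solution map is a contraction in the uniform norm, and $\|u\|_\infty\le\|u_0\|_\infty$. Moreover, $u(t,x)\to u_0(\pm\infty)$ as $x\to\pm\infty$, locally uniformly in $t$.*

*If $u_0$ is $L_0$-Lipschitz, then $u(t)$ is $L_0e^{Gt}$-Lipschitz. If also $g$ is bounded, then $\|u(t)-u(t')\|_\infty\le C|t-t'|^{1/2}$ on bounded time intervals.*

*Proof.* The argument is standard. Let $u$ be a subsolution and $\tilde u$ a supersolution. We claim that, for $k>0$, the inequality
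$$u(t,x)-\tilde u(t,y)\le c+ke^{2Gt}(x-y)^2\quad\text{for all }x,y\tag{4}$$
propagates from $t=0$.

Suppose it fails before time $T$. Then for small $\mu,\gamma>0$ the function $u(t,x)-\tilde u(t,y)-\Phi$, where
$$\Phi=c+ke^{2Gt}(x-y)^2+\frac\mu{T-t}+\gamma\log(1+x^2),$$
has a positive maximum with $t>0$. At the maximum, $|x-y|$ is bounded uniformly in $\gamma$. Put $p=-\Phi_y$ and $p_\gamma=\Phi_x$.

We use the Jensen–Ishii lemma [3, Theorem 8.3] in its nonlocal form [1, 9]. It gives the two viscosity inequalities, with the part $z<r$ of $\mathcal L$ evaluated on $\Phi$. The two time derivatives differ by $\Phi_t$, and the two second derivatives $X,Y$ satisfy $|X|,|Y|\le C$ and $X-Y\le C\gamma$. Subtracting,
$$\begin{aligned}\frac\mu{T^2}+G|p||x-y|\le{}&P'(p_\gamma)X-P'(p)Y+C\int_0^rz^2d\nu\\&+|p_\gamma|\Big(\int_r^\infty\Delta_zu(t,x)\,d\nu-g(x)\Big)-|p|\Big(\int_r^\infty\Delta_z\tilde u(t,y)\,d\nu-g(y)\Big).\end{aligned}$$
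Here $\Delta_zu(t,x)-\Delta_z\tilde u(t,y)\le\min(2\gamma z^2,C)$ and $|p_\gamma-p|(1+|g(x)|)\le C\gamma$. So, as $\gamma\to0$, the right side is at most $G|p||x-y|+C\int_0^rz^2d\nu+o(1)$. This is a contradiction for small $r$, which proves (4).

For uniformly continuous data, (4) gives comparison and contraction. Taking $c=L_0^2/(4k)$ and optimising in $k$ gives the Lipschitz bound.

If $\psi(x)$ is smooth and $\psi,\psi',\psi'',g\psi'$ are bounded, then $\psi\pm Ct$ are a super- and a subsolution. Such functions approximate $u_0$ uniformly, so Perron's method [3, 8] gives existence. For Lipschitz data and bounded $g$, let $\psi$ be $u(t')$ mollified at scale $r\le1$. Comparison gives $\|u(t)-u(t')\|_\infty\le C(r+(t-t')/r)$ for $t>t'$, and hence the Hölder bound.

Finally, choose $B$ with $|g(x)|\le Bx$ for $x\ge1$. Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Given $\mu>0$, for large $r$ the function
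$$u_0(+\infty)+\mu(1+t)+2\|u_0\|_\infty\,\chi(e^{-Bt}x/r)$$
is a supersolution lying above $u_0$. This barrier and its three symmetric versions give the limits at infinity. ∎

## 4. Comparing the particles with the solution

Let $u_0$ be Lipschitz and fix $T$. Let $L\ge1$ be a Lipschitz constant of $u(t)$ for $t\le T+3$. In this section and in Proposition 9, constants $C$ depend only on $T,L,\|u_0\|_\infty,G$ and $P$.

By the symmetry $(b,g,u)\mapsto(-b,-g,-u)$, it suffices to bound $u_n-u$ from above. We also use the reflection $x\mapsto-x$ to make slopes positive. It reverses the signs $b_i$ and replaces $g$ by $g(-\cdot)$.

### 4.1 Regularisation

Let $0<\delta\le1/(10L)$. By Proposition 7 we can choose $\sigma\in(0,\delta^2]$ such that $\|u(t)-u(t')\|_\infty\le\delta$ whenever $t,t'\le T+3$ and $|t-t'|\le\sigma$. For bounded $g$ we can take $\sigma=c\delta^2$. In the norm $\|(t,x)\|^2=(\delta t/\sigma)^2+x^2$ we then have
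$$|u(X)-u(Y)|\le\delta+2L\|X-Y\|.\tag{5}$$

Let $\lambda>0$, $\theta(t)=\lambda t+2\|u_0\|_\infty(t-T)_+^2$ and $t_*=10L\sigma$. For $X\in\mathbb R^2$ and $\xi\in\mathbb R$ define
$$\begin{aligned}v(X)&=\max_{X'=(t',x')\in[0,T+2]\times\mathbb R}\Big\{u_n^*(X')-\theta(t')-\frac{\|X-X'\|^2}{2\delta}\Big\},\\ w(X)&=\min_{Y'=(\tau',y')\in[0,T+3]\times\mathbb R}\Big\{u(Y')+\frac{\|X+(t_*,0)-Y'\|^2}{2\delta}\Big\},\\ m(\xi)&=\sup_X\big\{v(X+(0,\xi))-w(X)\big\}.\end{aligned}$$
The functions $v+\|\cdot\|^2/(2\delta)$, $-w+\|\cdot\|^2/(2\delta)$ and $m+\xi^2/(2\delta)$ are convex. Both $w(t,\cdot)$ and $m$ are $L$-Lipschitz, and $w(t,\cdot)$ has oscillation at most $2\|u_0\|_\infty$.

Put $Z=X'+(t_*,-\xi)$. Optimising over $X$ first gives
$$m(\xi)=\sup_{X',Y'}\Big\{u_n^*(X')-\theta(t')-u(Y')-\frac{\|Y'-Z\|^2}{4\delta}\Big\}.\tag{6}$$
Let $|\xi|\le\delta$, and let $X'$ be optimal for $v(X+(0,\xi))$. The same computation and (5) give
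$$v(X+(0,\xi))-w(X)\le u_n^*(X')-u(X')-\theta(t')+C_1\delta,\qquad C_1=C_1(L).\tag{7}$$
The right side is at most $E_n(0)+(C_1+1)\delta$ if $t'=0$, if $t'\ge T+1$, or if $|x'|$ is large.

Consider the condition
$$m(\xi)>E_n(0)+(C_1+2)\delta\quad\text{for all }|\xi|\le\delta.\tag{A}$$
For $t\in[0,T]$ we have $v\ge u_n-\lambda t$ and $w(t,x)\le u(t+t_*,x)$. So if (A) fails, then
$$u_n-u\le E_n(0)+\lambda T+C\delta\quad\text{on }[0,T]\times\mathbb R.\tag{8}$$
**It therefore suffices to assume (A) and bound $\lambda$.** Any larger $\lambda$ then satisfies (8). We assume (A) from now on.

### 4.2 Contact points

By (7), the supremum defining $m(\xi)$ is attained for $|\xi|\le\delta$. We call a maximiser $\bar X=(\bar t,\bar x)$ a *contact point*.

At a contact point $0<t'<T+1$. By (6), the point $Y'$ minimises $u+\|\cdot-Z\|^2/(4\delta)$. Then (5) gives $\|Y'-Z\|\le9L\delta$, so $\sigma\le\tau'\le T+2$.

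The semiconvex function $v(\cdot+(0,\xi))-m(\xi)$ touches the semiconcave function $w$ from below at $\bar X$. Both are therefore differentiable there, with a common gradient $(q,p)$, and $|p|\le L$. At $\bar X+H$, both differ from the common tangent plane by at most $\|H\|^2/(2\delta)$.

A convex function lying between $0$ and $\|\cdot\|^2/\delta$ has subgradients of norm at most $4\|H\|/\delta$ at $H$. Now $X'/\delta$ is a subgradient of $v+\|\cdot\|^2/(2\delta)$ for the inner product of $\|\cdot\|$, and similarly for $w$. Hence the optimisers at $\bar X+H$ lie within $4\|H\|$ of those at $\bar X$. Consequently, at $\bar X+H$,
$$|v_x-p|,\ |w_x-p|\le5\|H\|/\delta,\qquad|v_t-q|,\ |w_t-q|\le5\|H\|/\sigma.\tag{9}$$
Here $v$ is evaluated with the shift $\xi$. The derivatives are those of the quadratic term at any optimiser, and they agree with the true partial derivatives where these exist.

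For $\|H\|\le\delta/5$, the optimisers still have interior times. For $v$ this follows from (7) and (A), and for $w$ from the displacement bound. Also $|x'-\bar x|,|y'-\bar x|\le C\delta$. At these points the following two inequalities hold for $0<\rho\le R\le\infty$.

*If $v$ is differentiable in $x$ and $v_x\ne0$, then*
$$\lambda+v_t\le|v_x|\Big(N_\rho[v]+\varepsilon f_n(\rho)+\frac1\delta\int_\rho^Rz^2d\nu_n+\int_R^\infty\Delta_zv\,d\nu_n-g(x')\Big).\tag{10}$$
To see this, apply Lemma 5(ii) at $X'$ and use $\theta'\ge\lambda$. The spatial increments of $u_n^*$ at $X'$ lie in $\varepsilon\mathbb Z$ and are at most the corresponding increments of $v$. In addition, $\Delta_zu_n^*(X')\le z^2/\delta$. These facts bound $M$ as stated.

*If $\psi\in C^2$ touches $w$ from below, then*
$$w_t\ge P'(w_x)\psi_{xx}+|w_x|\Big(-\frac1\delta\int_0^Rz^2d\nu+\int_R^\infty\Delta_zw\,d\nu-g(y')\Big).\tag{11}$$
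Indeed, a translate of $\psi$ touches $u$ from below at $Y'$, and $\Delta_zu(Y')\ge\max(\Delta_zw,-z^2/\delta)$.

We collect the errors that recur below in
$$e=\delta+\varepsilon f_n(\rho)+\frac1\delta\Big(\int_\rho^Rz^2d\nu_n+\int_0^Rz^2d\nu\Big)+d_n(R),$$
where
$$d_n(R)=\sup\Big\{\Big|\int_R^\infty\psi\,d(\nu_n-\nu)\Big|:\ |\psi|\le1,\ \operatorname{Lip}\psi\le1\Big\},\qquad d_n(\infty)=0.$$

### 4.3 Small slopes

**Lemma 8.** *Suppose that $|p|\le p_0$ at all contact points for all $|\xi|\le\delta$. If $\rho\le\delta/4$, then*
$$\lambda\le\frac2\delta\big(P_n^\rho(p_0)+P(p_0)\big)+Cp_0e.$$

*Proof.* Fix $\xi$ and a contact point, and put $h(z)=m(\xi+z)-m(\xi)$. The definitions of $m$ and $v$ give
$$v(\bar t,\bar x+\xi+z)-v(\bar t,\bar x+\xi)\le h(z),\tag{12}$$
$$u_n^*(t,x'+z)\le u_n^*(X')+a(t)+h(z),\tag{13}$$
$$w(t,\bar x-z)\ge w(\bar X)+q(t-\bar t)-\frac{\delta(t-\bar t)^2}{2\sigma^2}-h(z).\tag{14}$$
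Here $a(t)$ is $\theta(t)+\delta(t-\bar t)^2/(2\sigma^2)$ minus its value at $t'$. In particular $a'(t')\ge\lambda+q$.

The function $m$ has no local maximum in $(-\delta,\delta)$. At such a point $h\le0$ near $0$, so (13) and Lemma 5(i) would give $\lambda+q\le0$. But (14) and (11) would give $p=0$ and $q\ge0$.

Hence $m$ is strictly decreasing on $[-\delta,0]$ or strictly increasing on $[0,\delta]$. By reflection, assume the latter.

At almost every $\xi\in(0,\delta)$, the function $m$ has a second-order Taylor expansion, and (12) gives $m'(\xi)=p\in[0,p_0]$. Take such a $\xi$ in $(\rho,\delta-\rho)$. By (14), inequality (11) holds with $\psi_{xx}=-m''(\xi)$. If $p>0$, we use (10), together with $N_\rho[v]\le N_\rho[m](\xi)$ from (12). If $p=0$, then (13) and Lemma 5(ii) give $\lambda+q\le0$.

At a contact point $\Delta_zv\le\Delta_zw$, and $\int_R^\infty\Delta_zw\,d(\nu_n-\nu)\le Cd_n(R)$. Subtracting (11), we obtain in both cases
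$$\lambda\le m'N_\rho[m]+P'(m')m''+Cp_0e.$$

Integrate this over $(\rho,\delta-\rho)$, an interval of length at least $\delta/2$. By Lemma 6, the first term contributes at most $P_n^\rho(p_0)$. The function $P(m')+C\xi/\delta$ is nondecreasing. So the second term contributes at most the increment of $P(m')$, which is at most $P(p_0)$. ∎

## 5. The general estimate

**Proposition 9.** *Let $0<\rho\le\ell\le\delta^3/25$ and $\rho\le R\le\infty$. Suppose that $D=P_n^\rho-P$ satisfies*
$$|D(\kappa)-D(\kappa')|\le\eta\,(|\kappa-\kappa'|+\rho)\qquad\text{for }\kappa,\kappa'\in[0,L+1].$$
*Then*
$$E_n(T)\le E_n(0)+C\Big(e+\frac\eta\delta+\frac\rho{\ell\delta}+\frac\ell\sigma+\frac{(\Gamma+f(R))\,\ell}\delta\Big).\tag{15}$$
*Here $\Gamma$ is finite, depends only on $u,g,T,\delta$, and satisfies $\Gamma\le\|g\|_\infty$.*

*Proof.* We show that (A) bounds $\lambda$ by $C$ times the bracket. If all contact slopes satisfy $|p|\le\delta^2$, this follows from Lemma 8, because $P_n^\rho(\delta^2)\le P(\delta^2)+2\eta\delta^2$. So, after a reflection, assume there is a contact point with $p>\delta^2$.

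Optimality of $Y'$ gives $u(\tau',\bar x)-u(\tau',\bar x-\delta p)\ge\delta p^2/2\ge\delta^5/2$. Since $u$ has uniform limits at $\pm\infty$, this confines $\bar x$ to a bounded set depending only on $u,T,\delta$. Let $\Gamma$ be the supremum of $|g|$ on that set.

Put
$$\bar v(y)=v(\bar t,\bar x+\xi+y)-v(\bar t,\bar x+\xi),\qquad\bar w(y)=w(\bar t,\bar x+y)-w(\bar X).$$
Then
$$-y^2/\delta\le\bar v(y)-\bar w(y)\le0.\tag{16}$$
By (9), $\bar v$ is strictly increasing on $[-5\ell,5\ell]$, with slopes in $(0,L+1]$. Let $F$ be its flux from Lemma 6. Set
$$B=p\Big(\int_R^\infty\Delta_z\bar w(0)\,d\nu-g(\bar x)\Big),\qquad e_1=e+\frac\ell\sigma+\frac{(\Gamma+f(R))\ell}\delta .$$

*Step 1: the particle flux.* For $|y|\le3\ell$, inequality (16) and the Lipschitz bound on $\bar w$ give
$$\Delta_z\bar v(y)\le\Delta_z\bar w(0)+C\ell,\qquad|\Delta_z\bar w(y)-\Delta_z\bar w(0)|\le C\ell.$$
Also $f_n(R)\le f(R)+d_n(R)$. So (9) and (10) give
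$$F'\ge\lambda+q-B-Ce_1\quad\text{a.e. on }(-3\ell,3\ell).\tag{17}$$

*Step 2: the continuum flux.* By Alexandrov's theorem, $w$ is twice differentiable almost everywhere. At such points with $|x-\bar x|<3\ell$, inequalities (9) and (11) give
$$P'(w_x)w_{xx}\le q-B+Ce_1+o(1),$$
uniformly as $t\to\bar t$.

Let $A\ge1$ be a Lipschitz constant of $P$ on $[-L-1,L+1]$. By semiconcavity, $P(w_x)-Ax/\delta$ is nonincreasing in $x$. So for almost every $t$ the same bound holds for the distribution $P(w_x)_x$. Also by semiconcavity, $w_x(t,\cdot)\to w_x(\bar t,\cdot)$ almost everywhere as $t\to\bar t$. Therefore
$$P(\bar w')'\le q-B+Ce_1\quad\text{in distributions on }(-3\ell,3\ell).\tag{18}$$

*Step 3: comparison of slopes.* Put $\mu=\lambda-2Ce_1$. By (17) and (18), the function
$$F(y)-P(\bar w'(y))-D(p)-\mu y$$
is nondecreasing, up to a null set. It is therefore nonnegative on $(0,3\ell)$ or nonpositive on $(-3\ell,0)$. Put $\mu'=\mu-11\eta/\delta$. If $\mu'\le0$ we are done, so assume $\mu'>0$.

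In the first case, let $\rho<y<3\ell$. By (9), $|\kappa_+(y)-p|\le10y/\delta$. Lemma 6 then gives, for almost every such $y$,
$$\mu y\le P(\kappa_+)-P(\bar w'(y))+D(\kappa_+)-D(p)\le A\big(\kappa_+-\bar w'(y)\big)_++\frac{11\eta y}\delta .$$
So $\kappa_+-\bar w'(y)\ge\mu'y/A$. Semiconvexity gives $\kappa_+\le\bar v'(y+\rho)+2\rho/\delta$, and semiconcavity gives $\bar w'(y)\ge\bar w'(y+\rho)-\rho/\delta$. Hence
$$(\bar v-\bar w)'(y+\rho)\ge\frac{\mu'y}A-\frac{3\rho}\delta .$$
Integrating over $(\rho,3\ell)$ and using (16) at $2\rho$ and at $3\ell+\rho$, we get
$$0\ge(\bar v-\bar w)(3\ell+\rho)\ge-\frac{4\rho^2}\delta+\frac{4\mu'\ell^2}A-\frac{9\rho\ell}\delta .$$
Thus $\mu'\le4A\rho/(\ell\delta)$.

In the second case, the lower bound of Lemma 6 gives in the same way
$$(\bar w-\bar v)'(y-\rho)\ge\frac{\mu'|y|}A-\frac{3\rho}\delta\qquad(-3\ell<y<-\rho).$$
Integration yields the same bound on $\mu'$. This is the required bound on $\lambda$. ∎

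### Proof of Theorem 2

First let $u_0$ be Lipschitz, and fix $\delta$, $R<\infty$, $\ell$ and $\rho$. Since $f_n\to f$ pointwise, $\nu_n\to\nu$ weakly on each half-line $(r,\infty)$ with $r>0$. Hence $d_n(R)\to0$ and
$$\limsup_n e\le\delta+\frac2\delta\int_0^Rz^2d\nu .$$

The functions $P_n^\rho$ are monotone and their limit is continuous, so they converge uniformly on $[0,L+1]$. Thus $D\to\frac{\kappa^2}2\int_0^\rho z^2d\nu$ uniformly, and we may choose $\eta$ with $\limsup_n\eta\le(L+1)\int_0^\rho z^2d\nu$.

In (15), let successively $n\to\infty$, $\rho\to0$, $\ell\to0$, $R\to0$ and $\delta\to0$. This gives $\limsup E_n(T)\le\limsup E_n(0)$.

For general $u_0$, apply this to a Lipschitz datum within distance $\mu$ of $u_0$. The contraction property gives $\limsup E_n(T)\le2\mu$, and $\mu$ is arbitrary. ∎

### Proof of Corollary 3

The limits of $f_n$ are immediate. In rows 2 and 3 we use that $z^2\varphi(z)\to0$ at infinity, which follows from monotonicity of $\varphi$ and $\int_1^\infty z\varphi<\infty$.

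With $h=\varepsilon/\kappa$, the pressure is a Riemann sum:
$$P_n^\rho(\kappa)=\kappa^2h\sum_k kh\,f_n^\rho(kh).$$
For $k\ge2$ and $(k-1)h<z\le kh$ we have $khf_n(kh)\le2zf_n(z)$. For $k=1$ we have $h^2f_n(h)\le2\int_0^hzf_n$. Dominated convergence now proves rows 1 and 4. It also proves row 2 after the substitution $z\mapsto z/\alpha_n$, which turns the mesh into $\alpha_n/(n\kappa)\to0$.

Rows 3, 5 and 6 follow from dominated convergence of the series. In row 7,
$$P_n^\rho(\kappa)=\frac1{\log n}\sum_{k<\kappa\rho n}\Big(\frac{\kappa^2}k-\frac k{n^2\rho^2}\Big)\to\kappa^2.\qquad∎$$

### Proof of Theorem 4(b)–(d)

Here $f=0$ and $g$ is bounded. Take $\sigma=c\delta^2$, $\ell=\delta^3/25$ and $\rho=\delta^5$. Then (15) becomes
$$E_n(T)\le E_n(0)+C\Big(\delta+\varepsilon f_n(\rho)+f_n(R)+\frac1\delta\Big(\eta+\int_\rho^Rz^2d\nu_n\Big)\Big),\tag{19}$$
and we may take $\eta=\|D'\|_{L^\infty(0,L+1)}$.

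**(b)** Take $R=\infty$. Then
$$|D'(\kappa)|=(1+s)\kappa^s\sum_{k>\kappa\rho/\varepsilon}k^{-s}\le C(\varepsilon/\rho)^{s-1}.$$
The integral in (19) obeys the same bound, and $\varepsilon f_n(\rho)=\varepsilon^s\rho^{-1-s}$. So the error is $O(\delta)$ provided that $\varepsilon^{s-1}\le\delta^{5s-3}$ and $\varepsilon^s\le\delta^{5s+6}$. Choose $\delta=\varepsilon^\gamma$.

**(c)** Take $R=1$. Then
$$|D'(\kappa)|=2\kappa\,\Big|\frac1{\log n}\sum_{k<\kappa\rho n}\frac1k-1\Big|\le C\kappa\,\frac{1+|\log\kappa|+\log(1/\rho)}{\log n}.$$
So $\eta$, $f_n(1)$ and the integral in (19) are all $O(\log(1/\delta)/\log n)$. Choose $\delta=r_n$. The term $\varepsilon f_n(\rho)$ is then negligible.

**(d)** Take $R=\infty$ and put $\beta_n=\alpha_n/n$. The function $J(z)=-z^2\varphi'(z)$ has bounded variation, and $0\le J\le Ce^{-z}$. We have
$$(P_n^\rho)'(\kappa)=\beta_n\sum_{k\beta_n/\kappa<\alpha_n\rho}J(k\beta_n/\kappa).$$
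Removing the truncation changes this by $O(e^{-\alpha_n\rho})$. The full sum equals $P'(\kappa)$ when $\alpha_n=\beta n$. In row 2 it is a Riemann sum for $P'(\kappa)=\kappa\int_0^\infty J$, with error $O(\beta_n)$.

For $\alpha_n\rho\ge1$, the term $\varepsilon f_n(\rho)$ and the integral in (19) are $O(\alpha_n^2e^{-\alpha_n\rho})$. Choose $\delta=(3\log\alpha_n/\alpha_n)^{1/5}$, and add $\beta_n^{1/2}$ to it in row 2. ∎

**Remark 10.** If $f=0$ and $u_0$ is Lipschitz, then (2) also holds in distributions. The argument of Step 2 gives $w_t\ge P(w_x)_x-g|w_x|-C\delta$ in distributions on $(0,T)\times\mathbb R$. As $\sigma\to0$, the function $w$ tends to the inf-convolution of $u$ in $x$ alone, and $w_x$ converges almost everywhere by semiconcavity. As $\delta\to0$, the slopes of that inf-convolution tend to $u_x$ wherever $u_x$ exists. This proves one inequality, and the other is symmetric. So $\kappa=u_x$ is a bounded weak solution of $\kappa_t=P(\kappa)_{xx}-(g|\kappa|)_x$.

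## 6. Proof of Theorem 4(a)

### 6.1 The upper bound

Constants may now also depend on $s$ and $K$. Let $\varepsilon\le\delta$. We show that (A) implies
$$\lambda\le C\big(\delta+\varepsilon^{1-s}\delta^{-1}+\varepsilon\delta^{-1-s}\big).\tag{20}$$
With $\delta=r_n$, the right side is $O(r_n)$, and (8) gives the theorem.

Put $p_0=4\sqrt{\varepsilon/\delta}$ and $\omega=\varepsilon^{1-s/2}\delta^{-1-s/2}$. Note that $\omega$ is the geometric mean of the last two terms in (20).

Suppose first that all contact slopes satisfy $|p|\le p_0$. Apply Lemma 8 with $\rho=R=\varepsilon/p_0=\sqrt{\varepsilon\delta}/4$. Then $P_n^\rho(p_0)=0$ and $d_n(R)=0$, so $\lambda\le C(\delta+\omega)$. This implies (20).

Otherwise, after a reflection, take a contact point with $p_0<p\le L$. Define $\bar v\le\bar w$ as in Section 5.

*Step 1: insertion of a $C^{1,1}$ function.* We use a version of Ilmanen's lemma [7]. Let $W$ be the convex envelope of $\bar w+y^2/(2\delta)$. For each $z$, the function $\frac12(W(y+z)+W(y-z))-z^2/\delta$ is a convex minorant of $\bar w+y^2/(2\delta)$. Hence $0\le\Delta_zW\le2z^2/\delta$. The function $h=W-y^2/(2\delta)$ therefore satisfies
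$$\bar v\le h\le\bar w,\qquad|h''|\le1/\delta,\qquad h(0)=0,\qquad h'(0)=p.$$

Use (10) with $\rho=R=\infty$ and (11) with $R\to0$. Subtracting gives
$$\lambda\le C\delta+p\,I[h],\qquad I[h]=\int_0^\infty\big(S(h(z))+S(h(-z))\big)\,d\nu(z),$$
where $S(y)=\varepsilon\lfloor y/\varepsilon\rfloor+\varepsilon/2-y$.

*Step 2: truncation.* Since $\delta p^2\ge16\varepsilon$, there is an integer $k_0\ge1$ with
$$Y:=(k_0+\tfrac12)\varepsilon\in[\delta p^2/8,\ \delta p^2/4].$$
For $|z|\le\delta p/2$ we have $p/2\le h'\le3p/2$. So for $0\le y\le Y$ there are unique $z_\pm(y)\in[0,\delta p/2]$ with $h(\pm z_\pm(y))=\pm y$. Moreover $z_\pm(Y)\ge\delta p/12$.

Let $\tilde h$ equal $h$ on $[-z_-(Y),z_+(Y)]$, extended by the constants $\pm Y$. Since $S(\pm Y)=0$ and $|S|\le\varepsilon/2$,
$$|I[h]-I[\tilde h]|\le\varepsilon f(\delta p/12).$$
Counting levels, and using Fubini's theorem, gives
$$I[\tilde h]=\varepsilon\sum_{k=1}^{k_0}Q(k\varepsilon)-\int_0^YQ(y)\,dy,\qquad Q=f(z_+)-f(z_-).$$
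This is a quadrature error.

*Step 3: the quadrature error.* We have $z_\pm(0)=0$, $z_\pm'(0)=1/p$, $z_\pm'\in[\frac2{3p},\frac2p]$ and $|z_\pm''|\le8/(\delta p^3)$. Hence
$$|z_+-z_-|\le\frac{Cy^2}{\delta p^3},\qquad|z_+'-z_-'|\le\frac{Cy}{\delta p^3}.$$
Now use $(f(z_\pm))''=f''(z_\pm)(z_\pm')^2+f'(z_\pm)z_\pm''$ and the bounds on $f',f'',f'''$. They give
$$|Q(y)|+y^2|Q''(y)|\le C\delta^{-1}p^{s-1}y^{-s}.$$
By the error bound for the midpoint rule, and since $|s|<1$,
$$|I[\tilde h]|\le\int_0^{\varepsilon/2}|Q|+\frac{\varepsilon^2}8\int_{\varepsilon/2}^Y|Q''|\le C\delta^{-1}p^{s-1}\varepsilon^{1-s}.$$

Altogether,
$$\lambda\le C\big(\delta+p^s\varepsilon^{1-s}\delta^{-1}+p^{-s}\varepsilon\delta^{-1-s}\big).$$
Each of the last two terms is monotone in $p\in[p_0,L]$. At $p=p_0$ both are $O(\omega)$, and at $p=L$ they are constant multiples of the terms in (20). This proves (20). ∎

### 6.2 Optimality

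Let $0\le s<1$, $g=0$, $T=1$ and $r=n^{-(1-s)/2}$, with $n$ large. Let $\varphi\not\equiv0$ be smooth and nonincreasing on $[0,\infty)$, and zero on $[1,\infty)$. The force $f(z)=n^{1+s}\varphi(nz)$ satisfies the hypothesis of (a) with $K$ independent of $n$. Also $\int z^2d\nu=c_0r^2$, where $c_0=2\int z\varphi>0$.

Let $u_0=\frac12+\max(x/2,x)$ on $[-1,\frac12]$, extended by constants. Place $n$ positive particles at the points where $u_0=(i-\frac12)/n$. Their gaps are at least $1/n$, so they never move, and $E_n(0)\le1/n$.

Suppose that $|u-u_0|\le cr$ on $[0,1]\times\mathbb R$, for a small constant $c$. On $[0,1]\times[-r,r]$ consider
$$\psi=\frac12+\frac{3x}4+\frac{x^2}{8r}+10cr\,t(1-t).$$
Then:

- $u-\psi\le-\frac32cr$ at $(\frac12,0)$;
- $u-\psi\ge-cr$ for $t\in\{0,1\}$;
- $u-\psi\ge r/16-\frac72cr>0$ for $r/2\le|x|\le r$.

So $u-\psi$ attains its minimum at a point with $0<t<1$ and $|x|<r/2$. The measure $\nu$ is carried by $(0,1/n]$, and $1/n<r/2$. Hence $\mathcal Lu\ge\mathcal L\psi=c_0r/4$ at that point, while $\psi_x\ge\frac12$.

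The supersolution inequality gives $10cr\ge\psi_t\ge c_0r/8$, which is false for small $c$. Therefore $E_n(1)-E_n(0)\ge cr-2/n$. The rate $n^{-(1-s)/2}$ cannot be improved. ∎
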